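\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Monotonicity and blow-up times for fractional ODEs]{Monotonicity and sharp blow-up times for one dimensional autonomous fractional ODEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Caputo equation $D_c^\gamma u=f(u)$, $u(0)=u_0$, $0<\gamma<1$, assuming only that $f$ is continuous. We prove that every solution is monotone and that the solution is unique when $f(u_0)\ne0$. We then estimate the blow-up time $T_b$ from both sides by one explicit integral. This gives necessary and sufficient conditions for blow-up and for non-uniqueness with no monotonicity assumption on $f$. For nondecreasing $f$ the two bounds differ by a factor $8$, whatever $\gamma$ is. Lastly, we find the exact asymptotics of $T_b$ as $\gamma\to0$. For $f(u)=Au^p$ this proves the conjecture of Feng, Li, Liu and Xu on the critical initial value, and shows that at the critical value $T_b\to e^{-C_E}$, where $C_E$ is Euler's constant.
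\end{abstract}

\subjclass[2020]{34A08, 45D05}
\keywords{Fractional ODE, Caputo derivative, monotonicity, Osgood criterion, blow-up time}
\maketitle

\section{Introduction}

Caputo derivatives are a standard way to put memory into an evolution equation \cite{diethelm,liliu}. The simplest nonlinear example, which also controls the energies of many time fractional PDEs, is
\begin{equation}\label{eq:ode}
D_c^{\gamma}u=f(u),\qquad u(0)=u_0,\qquad 0<\gamma<1.
\end{equation}
When $\gamma=1$, continuity of $f$ is enough for a complete theory: solutions are monotone, they are unique until they meet a zero of $f$, and the time needed to reach a given level is $\int du/f(u)$. In this paper we develop the corresponding theory for $\gamma<1$.

Feng, Li, Liu and Xu \cite[Theorem 3.4]{fllx} proved that the solutions of \eqref{eq:ode} are monotone if $f\in C^1$ and $f'$ is locally Lipschitz. Their proof differentiates the equation and uses a positive resolvent. Feng and Li \cite{fengli} extended it to completely positive kernels, with smooth $f$. Recently Shi and Zhou \cite{shizhou} obtained monotonicity and uniqueness without smoothness in the dissipative case, where $u_0>0$ and $-f$ is continuous, strictly increasing and zero at the origin.

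Our first result removes all these hypotheses. For every continuous $f$, every solution is monotone, and the solution is unique if $f(u_0)\ne0$. If $f(u_0)=0$, we describe all the solutions (Theorem \ref{thm:mon}). Continuity cannot be weakened to bounded measurability (Remark \ref{rmk:borel}). The proof combines the sliding method of Berestycki and Nirenberg \cite{bn} with Marchaud's formula. When $f(u_0)=0$ there is no position from which to start sliding, and we use a maximum principle for the primitive of the solution (Lemma \ref{lmm:noreturn}).

The second topic is the blow-up time $T_b$. Write $F(z)=f(u_0+z)$ and $\omega(z)=z^{1/\gamma-1}F(z)^{-1/\gamma}$. For positive \emph{nondecreasing} $F$, it is known that blow-up occurs exactly when $\omega$ is integrable at infinity; see Mydlarczyk \cite{myd94}, Brunner and Yang \cite{by}, and \cite[Proposition 3.10]{fllx}. Integrability at zero governs non-uniqueness in the same way, by the work of Gripenberg \cite{grip}, Bushell and Okrasi\'nski \cite{bo} and Mydlarczyk \cite{myd91}. These criteria fail for general $F$ (Remark \ref{rmk:dips}). We show that the right quantity is the integral of the least nonincreasing majorant of $\omega$. For every positive continuous $F$ on $[0,\infty)$,
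\begin{equation}\label{eq:introW}
\frac{W}{2\,\Gamma(1-\gamma)^{1/\gamma}}\le T_b\le \frac{W}{\Gamma(2-\gamma)^{1/\gamma}},
\qquad W=\int_0^\infty\sup_{w\ge z}\omega(w)\,dz .
\end{equation}
For nondecreasing $F$ we get $\frac15W\le T_b\le\frac85W$ for all $\gamma$, and we find the best constants in the comparison of hitting times with $\int\omega$ (Theorem \ref{thm:bounds}).

For $f(u)=Au^p$ with $A>0$ and $p>1$, bounds for $T_b$ go back to Roberts, Lasseigne and Olmstead \cite{rlo}, and were improved in \cite[Theorem 5.3]{fllx}. For $p=2$, Coclite, Dipierro, Maddalena and Valdinoci \cite{cdmv} gave bounds that are sharp as $\gamma\to1$; the constant $\Gamma(2-\gamma)^{-1/\gamma}$ appears in their upper bound. The ratio of the two bounds in \cite{fllx} is exponentially large in $1/\gamma$ (it is $4^{1/\gamma}$ for $p=2$). They show that, as $\gamma\to0$, $T_b\to\infty$ for small $u_0$ and $T_b\to0$ for large $u_0$, and they leave a gap in between. It is conjectured in \cite[Remark 5.4]{fllx} that the transition occurs at
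\begin{equation}\label{eq:uc}
u_c=\frac{p-1}{p}\Big(\frac1{pA}\Big)^{1/(p-1)} .
\end{equation}
We prove this, and determine $T_b$ up to an absolute constant in the whole range of parameters (Theorem \ref{thm:power}):
\[
\frac13\le\frac{T_b}{\big(1+\frac{\gamma}{p-1}\big)(u_c/u_0)^{(p-1)/\gamma}}\le 8 .
\]
We also obtain the exact behavior as $\gamma\to0$ (Corollary \ref{cor:power}):
\begin{equation}\label{eq:introasym}
T_b=e^{-C_E}\Big(\frac{u_c}{u_0}\Big)^{\frac{p-1}{\gamma}}
\left(1+\zeta(\tfrac32)\sqrt{\frac{\pi p\,\gamma}{2(p-1)}}+O(\gamma\log^2\gamma)\right),
\end{equation}
where $C_E$ is Euler's constant and $\zeta$ is the Riemann zeta function. The leading term is in fact found for every positive continuous $f$ that produces blow-up (Theorem \ref{thm:limit}). For linear equations, the limit $\gamma\to0$ was recently studied by C.-G. Li \cite{cgli}.

All these estimates come from an equation for the inverse function of the solution. Working with the inverse is a familiar device for Abel equations with monotone nonlinearity, as in the works of Mydlarczyk and Okrasi\'nski cited above. Theorem \ref{thm:mon} makes it available for every continuous $f$, and the form we use has a comparison principle that needs no assumption on $f$.

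Section \ref{sec:pre} fixes the notion of solution and recalls Marchaud's formula. Monotonicity and uniqueness are proved in Section \ref{sec:mon}, and the comparison principle in Section \ref{sec:comp}. Section \ref{sec:blow} contains the bounds for the blow-up time and the Osgood type criteria. Section \ref{sec:limit} treats the limit $\gamma\to0$.

\section{Preliminaries}\label{sec:pre}

\subsection{Solutions}
Throughout, $0<\gamma<1$, $f$ is continuous on an open interval $(\alpha,\beta)$, and $u_0\in(\alpha,\beta)$. We put $g_\gamma(t)=t^{\gamma-1}/\Gamma(\gamma)$ for $t>0$ and $g_\gamma(t)=0$ for $t\le0$.

\begin{definition}
A \emph{solution} of \eqref{eq:ode} on $[0,T)$ is a continuous function $u:[0,T)\to(\alpha,\beta)$ such that
\begin{equation}\label{eq:vol}
u(t)=u_0+\int_0^tg_\gamma(t-s)f(u(s))\,ds,\qquad 0\le t<T.
\end{equation}
We extend it by $u(t)=u_0$ for $t<0$.
\end{definition}

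For continuous $u$, \eqref{eq:vol} is equivalent to \eqref{eq:ode} with the Caputo derivative of \cite{liliu}. We use the standard Peano theory for Volterra equations \cite[Chapter 12]{gls}: a solution exists, every solution extends to a maximal one on some interval $[0,T_b)$, and if $T_b<\infty$ its range lies in no compact subset of $(\alpha,\beta)$.

Since $\log\Gamma$ is convex, with derivative $-C_E$ at $1$ and $1-C_E$ at $2$,
\begin{equation}\label{eq:gamma}
\Gamma(1+\gamma)^{1/\gamma}\ge e^{-C_E}>\tfrac12,\qquad \Gamma(2-\gamma)^{-1/\gamma}\le e^{1-C_E}<1.53 .
\end{equation}
Likewise, $\Gamma(1-\gamma)^{1/\gamma}$ is increasing in $\gamma$ and equals $e^{C_E}+O(\gamma)$ as $\gamma\to0$.

\subsection{Marchaud's formula}
The following lemma is classical; see \cite[\S6.1]{skm} and \cite{vainikko,webb}. We recall the proof because we need the formula at a prescribed point, for a function $h$ that may have jumps.

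\begin{lmm}\label{lmm:marchaud}
Let $h$ be bounded and measurable on $(-\infty,t]$, zero on $(-\infty,0]$, and left continuous at $t>0$. Let $v=g_\gamma*h$. Then
\begin{equation}\label{eq:marchaud}
h(t)=\frac{\gamma}{\Gamma(1-\gamma)}\lim_{\eps\to0^+}\int_\eps^\infty\frac{v(t)-v(t-r)}{r^{1+\gamma}}\,dr .
\end{equation}
Moreover:
\begin{enumerate}
\item[(a)] if $v(s)\ge v(t)$ for all $s\le t$ and $v\not\equiv0$ on $[0,t]$, then $h(t)<0$;
\item[(b)] if $h(t)=0$, then $v(t)-v(t-r)=o(r^\gamma)$ as $r\to0^+$.
\end{enumerate}
\end{lmm}

\begin{proof}
For $x>\eps$ we have $\gamma\int_\eps^x(x-r)^{\gamma-1}r^{-1-\gamma}dr=(x-\eps)^\gamma/(x\eps^\gamma)$. Fubini's theorem then gives
\[
\frac{\gamma}{\Gamma(1-\gamma)}\int_\eps^\infty\frac{v(t)-v(t-r)}{r^{1+\gamma}}\,dr=\int_0^\infty P(s)\,h(t-\eps s)\,ds,
\]
where $P(s)=\frac{\sin\pi\gamma}{\pi s}\big(s^\gamma-(s-1)_+^\gamma\big)$ is a probability density on $(0,\infty)$ \cite[\S6.1]{skm}. Dominated convergence yields \eqref{eq:marchaud}. In case (a), the integrand in \eqref{eq:marchaud} is continuous, nonpositive and not identically zero. For (b), write
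\[
v(t)-v(t-r)=r^\gamma\int_0^\infty\big(g_\gamma(s)-g_\gamma(s-1)\big)h(t-rs)\,ds
\]
and note that the kernel is integrable.
\end{proof}

\section{Monotonicity and uniqueness of solutions}\label{sec:mon}

We call a solution \emph{ascending} if $u(t)>u_0$ for all $t>0$ in its domain, and \emph{descending} if $u(t)<u_0$ for all such $t$. Replacing $u$ by $-u$ and $f(u)$ by $-f(-u)$ exchanges the two notions. The main result of this section is the following.

\begin{thm}\label{thm:mon}
Let $f$ be continuous. Then every solution of \eqref{eq:ode} is monotone. More precisely, there is at most one maximal ascending solution $U_+$ and at most one maximal descending solution $U_-$, each of them is strictly monotone, and the following hold.
\begin{enumerate}
\item[(i)] If $f(u_0)\neq0$, the maximal solution is unique. It is $U_+$ if $f(u_0)>0$ and $U_-$ if $f(u_0)<0$.
\item[(ii)] If $f(u_0)=0$, the maximal solutions are the constant $u_0$ and the functions $U_\pm(t-t_0)$, $t_0\ge0$, for those signs for which $U_\pm$ exists.
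\end{enumerate}
\end{thm}

Corollary \ref{cor:osgood} will say exactly when $U_\pm$ exist in case (ii). We need two lemmas. The first rules out solutions that leave an equilibrium by oscillating around it.

\begin{lmm}\label{lmm:noreturn}
Let $h\in C[0,t_1]$, extended by zero to negative times, and let $v=g_\gamma*h$. Suppose that $h(t)=0$ at every $t\in(0,t_1]$ where $v(t)=0$. If $v(t_1)=0$, then $v\equiv0$ on $[0,t_1]$.
\end{lmm}

\begin{proof}
Suppose not. Put $V(t)=\int_0^tv$, and let $t\in(0,t_1]$ be a maximum point of $|V|$ on $[0,t_1]$. Changing signs if necessary, we assume $V(t)>0$. Either $t=t_1$ or $t$ is a critical point of $V$. In both cases $v(t)=0$, and hence $h(t)=0$.

Let $D(r)=V(t)-V(t-r)$. Then $D\ge0$, $D(r)=V(t)>0$ for $r\ge t$, and $D'(r)=v(t-r)$. Lemma \ref{lmm:marchaud}(b) gives $D(\eps)=o(\eps^{1+\gamma})$. By \eqref{eq:marchaud} and an integration by parts,
\[
0=\lim_{\eps\to0^+}\int_\eps^\infty\frac{D'(r)}{r^{1+\gamma}}\,dr
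=\lim_{\eps\to0^+}\left(-\frac{D(\eps)}{\eps^{1+\gamma}}+(1+\gamma)\int_\eps^\infty\frac{D(r)}{r^{2+\gamma}}\,dr\right)>0,
\]
which is absurd.
\end{proof}

The second lemma is the sliding step.

\begin{lmm}\label{lmm:slide}
Let $u$ and $\tilde u$ be ascending solutions and let $\theta>0$. Then $\tilde u(t-\theta)<u(t)$ for every $t>0$ at which both sides are defined.
\end{lmm}

\begin{proof}
The difference $v(t)=u(t)-\tilde u(t-\theta)$ is positive on $(0,\theta]$. It equals $g_\gamma*h$ with
\[
h(t)=f(u(t))\mathbf 1_{\{t>0\}}-f(\tilde u(t-\theta))\mathbf 1_{\{t>\theta\}} .
\]
If $v$ had a first zero $t>\theta$, Lemma \ref{lmm:marchaud}(a) would give $h(t)<0$. But $u(t)=\tilde u(t-\theta)$ forces $h(t)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mon}]
Lemma \ref{lmm:slide} with $\tilde u=u$ shows that ascending solutions are strictly increasing. Letting $\theta\to0$ in the lemma and exchanging $u$ and $\tilde u$, we see that two ascending solutions agree on their common domain. This proves the claims about $U_+$, and those about $U_-$ follow by symmetry.

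Suppose $f(u_0)>0$. By \eqref{eq:vol}, every solution satisfies $u>u_0$ for small $t>0$. At a first time $t>0$ with $u(t)=u_0$, Lemma \ref{lmm:marchaud}(a) applied to $u-u_0$ would give $f(u_0)<0$. So every solution is ascending. The case $f(u_0)<0$ is symmetric, and (i) follows.

Suppose $f(u_0)=0$ and $u$ is a nonconstant solution. Let $t_0\ge0$ be the largest time such that $u\equiv u_0$ on $[0,t_0]$. Lemma \ref{lmm:noreturn}, with $h=f(u)$ and $v=u-u_0$, shows that $u(t)\ne u_0$ for all $t>t_0$. Since $f(u)=0$ on $[0,t_0]$, the function $u(t_0+\cdot)$ is again a solution, and it is ascending or descending. Conversely, delaying a solution gives a solution because $f(u_0)=0$. This proves (ii).
\end{proof}

\begin{rmk}\label{rmk:borel}
The theorem is false for bounded Borel $f$. Let $S$ be a strictly increasing singular function from $[0,1]$ onto $[0,1]$ that is H\"older continuous with an exponent larger than $\gamma$; such functions were constructed by Salem \cite{salem}. Put $u=S$ on $[0,1]$ and $u(t)=2-t$ on $[1,2]$. By its H\"older regularity, $u=g_\gamma*h$ for some $h\in C[0,2]$ \cite[\S13]{skm}. Choose a Borel null set $Z\subset[0,1]$ such that $S^{-1}(Z)$ has full measure. Define $f(y)=h(S^{-1}(y))$ on $Z$, $f(y)=h(2-y)$ on $[0,1]\setminus Z$, and $f=0$ elsewhere. Then $f(u(t))=h(t)$ almost everywhere. So $u$ satisfies \eqref{eq:vol} with $u_0=0$, and it is not monotone.
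\end{rmk}

\section{A comparison principle for hitting times}\label{sec:comp}

From now on we consider the maximal ascending solution $u=U_+$. Set
\[
F(y)=f(u_0+y),\qquad Y=\sup\{y\ge0:\ u_0+y<\beta,\ F>0\text{ on }(0,y]\}.
\]
The \emph{hitting time} $\tau$ is the inverse of $u-u_0$, so that $u(\tau(y))=u_0+y$. It is continuous and strictly increasing, and $\tau(0)=0$.

For a continuous nondecreasing function $\sigma$ and $y>0$, define
\[
\M[\sigma](y)=\left(\frac1y\int_0^y\big(\sigma(y)-\sigma(z)\big)^{-\gamma}dz\right)^{-1/\gamma},
\]
with the value $0$ if the integral diverges. This is a power mean of the increments of $\sigma$. It is homogeneous of degree one, and it increases when the increments increase. Jensen's inequality gives
\begin{equation}\label{eq:means}
\M[\sigma](y)\le\exp\left(\frac1y\int_0^y\log\big(\sigma(y)-\sigma(z)\big)dz\right)\le\frac1y\int_0^y\big(\sigma(y)-\sigma(z)\big)dz .
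\end{equation}
If $\phi\ge0$ is nonincreasing and integrable and $\sigma(y)=\int_0^y\phi$, then $\sigma(y)-\sigma(z)\ge\phi(y)(y-z)$, and therefore
\begin{equation}\label{eq:concave}
\M[\sigma](y)\ge(1-\gamma)^{1/\gamma}\,y\,\phi(y).
\end{equation}

\begin{pro}\label{pro:inverse}
Suppose that $U_+$ exists. Then $Y>0$, the domain of $\tau$ is $[0,Y)$, and
\begin{equation}\label{eq:inverse}
\M[\tau](y)=\rho(y):=\left(\frac{y}{\Gamma(1-\gamma)F(y)}\right)^{1/\gamma},\qquad 0<y<Y.
\end{equation}
\end{pro}

\begin{proof}
Let $t=\tau(y)>0$. The increment $u(t)-u(t-r)$ is the length of the set of $z\in(0,y)$ with $\tau(y)-\tau(z)<r$. Inserting this in \eqref{eq:marchaud} and using Tonelli's theorem, we get
\begin{equation}\label{eq:inverse2}
\Gamma(1-\gamma)F(y)=\int_0^y\big(\tau(y)-\tau(z)\big)^{-\gamma}dz ,
\end{equation}
which is \eqref{eq:inverse}. In particular $F(y)>0$, so $y_\infty:=\sup(u-u_0)$ is at most $Y$. If $y_\infty<Y$, then $u$ stays in a compact subset of $(\alpha,\beta)$, so $T_b=\infty$. Also $f(u(t))\ge0$ and $f(u(t))\to F(y_\infty)>0$. Then \eqref{eq:vol} gives $u(t)\to\infty$, a contradiction.
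\end{proof}

We accordingly write $\tau(Y)=T_b$. The following comparison principle asks nothing of $F$.

\begin{pro}\label{pro:comp}
Suppose that $U_+$ exists and $0<y_1\le Y$. If $\sigma:[0,y_1)\to[0,\infty)$ is continuous and nondecreasing, and $\M[\sigma]\ge\rho$ on $(0,y_1)$, then $\tau\le\sigma$ on $[0,y_1)$.
\end{pro}

\begin{proof}
Otherwise $\tau-\sigma$ has a positive maximum on some interval $[0,y_2]$ with $y_2<y_1$, attained at a point $y>0$. Then $\tau(y)-\tau(z)\ge\sigma(y)-\sigma(z)$ for $z<y$. The inequality is strict for $z$ near $0$, since $\tau(0)-\sigma(0)\le0$. As $\M[\sigma](y)>0$, it follows that $\M[\tau](y)>\M[\sigma](y)\ge\rho(y)$, contrary to \eqref{eq:inverse}.
\end{proof}

\section{Bounds for the blow-up time and Osgood type criteria}\label{sec:blow}

\subsection{Two-sided bounds}
For $0<y\le Y$ define
\[
\omega(z)=\frac{z^{1/\gamma-1}}{F(z)^{1/\gamma}},\qquad
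\Theta(y)=\int_0^y\omega(z)\,dz,\qquad
W(y)=\int_0^y\sup_{z\le w<y}\omega(w)\,dz .
\]
The case $y=Y$ of the next theorem estimates $T_b$ and contains \eqref{eq:introW}. Infinite values are allowed.

\begin{thm}\label{thm:bounds}
Let $f$ be continuous, suppose that $U_+$ exists, and let $0<y\le Y$. Then
\begin{gather}
\frac{W(y)}{2\,\Gamma(1-\gamma)^{1/\gamma}}\le\tau(y)\le\frac{W(y)}{\Gamma(2-\gamma)^{1/\gamma}},\label{eq:W}\\
\tau(y)\ge\Theta(y).\label{eq:Thetalow}
\end{gather}
If $F$ is nondecreasing on $(0,y)$, then also
\begin{gather}
\tau(y)\le\frac{\Gamma(1+\gamma)^{1/\gamma}}{\gamma}\,\Theta(y),\label{eq:Thetaup}\\
\tfrac15W(y)\le\tau(y)\le\tfrac85W(y).\label{eq:universal}
\end{gather}
For each $\gamma$, the constants in \eqref{eq:Thetalow}, in \eqref{eq:Thetaup} and on the right of \eqref{eq:W} are best possible.
\end{thm}

\begin{proof}
Write $\omega^*(z)=\sup_{z\le w<y}\omega(w)$, and note that $\rho(w)=\Gamma(1-\gamma)^{-1/\gamma}w\,\omega(w)$.

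For the upper bound in \eqref{eq:W} we may assume $W(y)<\infty$. By \eqref{eq:concave}, the function $\sigma(x)=\Gamma(2-\gamma)^{-1/\gamma}\int_0^x\omega^*$ satisfies $\M[\sigma]\ge\rho$ on $(0,y)$. So Proposition \ref{pro:comp} applies.

For the lower bound, \eqref{eq:inverse} and \eqref{eq:means} give $\rho(w)\le\frac1w\int_0^wx\,d\tau(x)$. Hence, for $z\le w<y$,
\[
\frac{\omega(w)}{\Gamma(1-\gamma)^{1/\gamma}}\le\int_0^w\frac{x}{w^2}\,d\tau(x)\le\int_0^y\frac{x}{\max(x,z)^2}\,d\tau(x).
\]
We take the supremum over $w$ and integrate in $z$. Since $\int_0^\infty x\max(x,z)^{-2}dz=2$, this proves \eqref{eq:W}.

To prove \eqref{eq:Thetalow}, let $m$ be the probability measure $r^{-\gamma}e^{-r}dr/\Gamma(1-\gamma)$ on $(0,\infty)$. Write \eqref{eq:inverse2} at the level $w$ and substitute $z=we^{-r}$. Jensen's inequality gives
\[
w\,\omega(w)=\left(\int\Big(\frac{\tau(w)-\tau(we^{-r})}{r}\Big)^{-\gamma}dm(r)\right)^{-1/\gamma}
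\le\int\frac{\tau(w)-\tau(we^{-r})}{r}\,dm(r).
\]
For every $r>0$,
\[
\int_0^y\big(\tau(w)-\tau(we^{-r})\big)\frac{dw}{w}\le\int_0^y\int_x^{xe^r}\frac{dw}{w}\,d\tau(x)=r\,\tau(y).
\]
Integrating the previous inequality against $dw/w$ therefore gives $\Theta(y)\le\tau(y)$.

Now let $F$ be nondecreasing. Put $v=u-u_0$. The function $F(v(t))$ is nonnegative, continuous and nondecreasing on $[0,\tau(y))$. So it equals $\nu([0,t])$ for a positive measure $\nu$ with no atom in $(0,\tau(y))$. By \eqref{eq:vol}, $v$ is locally absolutely continuous, and
\[
\Gamma(1+\gamma)\,v(t)=\int_{[0,t)}(t-s)^\gamma d\nu(s),\qquad
\Gamma(\gamma)\,v'(t)=\int_{[0,t)}(t-s)^{\gamma-1}d\nu(s)\quad\text{a.e.}
\]
H\"older's inequality yields $F(v)\le(\Gamma(1+\gamma)v)^{1-\gamma}(\Gamma(\gamma)v')^{\gamma}$, that is,
\[
1\le\gamma^{-1}\Gamma(1+\gamma)^{1/\gamma}\,\omega(v)\,v'\quad\text{a.e.}
\]
Integration over $(0,\tau(y))$ gives \eqref{eq:Thetaup}.

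The upper bound in \eqref{eq:universal} follows from \eqref{eq:W} and \eqref{eq:gamma}. For $\gamma\le\frac15$ the lower bound follows from \eqref{eq:W}, because $\Gamma(1-\gamma)^{1/\gamma}\le\Gamma(\frac45)^5<\frac52$. For $\gamma\ge\frac15$ we use the monotonicity of $F$. If $z\le w<y$, then
\[
\omega(w)=\frac{z^{1/\gamma-1}+(\frac1\gamma-1)\int_z^wx^{1/\gamma-2}dx}{F(w)^{1/\gamma}}
\le\omega(z)+\Big(\frac1\gamma-1\Big)\int_z^y\frac{\omega(x)}{x}\,dx .
\]
Taking the supremum over $w$ and integrating in $z$, we obtain $W(y)\le\Theta(y)/\gamma\le5\tau(y)$.

Lastly, \eqref{eq:Thetaup} is an equality for constant $F$. The right half of \eqref{eq:W} is an equality for $F(z)=|z|^{1-\gamma}/\Gamma(2-\gamma)$, where $U_+=u_0+t$. For $F(z)=1+z$ we have $u-u_0=E_\gamma(t^\gamma)-1\sim e^t/\gamma$, with $E_\gamma$ the Mittag-Leffler function. Hence $\tau(y)\sim\log y\sim\Theta(y)$ as $y\to\infty$.
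\end{proof}

\subsection{Criteria for blow-up and for non-uniqueness}
When $F>0$ on $[2^k,2^{k+1}]$, $k\in\mathbb Z$, put
\[
s_k=\left(\frac{2^k}{\min_{[2^k,2^{k+1}]}F}\right)^{1/\gamma}.
\]

\begin{cor}\label{cor:osgood}
Let $f$ be continuous.
\begin{enumerate}
\item[(i)] Suppose $\beta=\infty$ and $f(u_0)>0$. The solution tends to infinity in finite time if and only if $f>0$ on $[u_0,\infty)$ and $\sum_{k\ge0}s_k<\infty$.
\item[(ii)] Suppose $f(u_0)=0$. Then $U_+$ exists if and only if, for some $n\in\mathbb Z$, $F>0$ on $(0,2^n]$ and $\sum_{k<n}s_k<\infty$. The symmetric statement holds for $U_-$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $y=2^n<Y$ or $y=Y=\infty$, and let $\omega_k$ be the supremum of $\omega$ on $[2^k,2^{k+1})$. We have $\omega^*\ge\omega_k$ on $(2^{k-1},2^k)$, and $\omega^*\le\sum_k\omega_k\mathbf 1_{(0,2^{k+1})}$. Therefore
\[
\sum_{2^k<y}2^{k-1}\omega_k\le W(y)\le\sum_{2^k<y}2^{k+1}\omega_k .
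\]
As $2^k\omega_k$ is comparable to $s_k$, $W(y)$ is finite if and only if $\sum_{2^k<y}s_k$ is. If $F(0)>0$, the terms with $k<0$ are summable. So (i) and the necessity in (ii) follow from Proposition \ref{pro:inverse} and \eqref{eq:W}.

For the sufficiency in (ii), let $y=2^n$. Then $W(y)<\infty$, and so $W(x)\to0$ as $x\to0$. Let $u_j$ be the solution with $f+1/j$ in place of $f$. It is ascending, and by \eqref{eq:W} its hitting times satisfy $\tau_j(x)\le2W(x)$ for $x\le y$. By \eqref{eq:vol}, $\tau_j(y)\ge t_1$ for some $t_1>0$ independent of $j$. The functions $f(u_j)+1/j$ are thus uniformly bounded on $[0,t_1]$, and the $u_j$ are equicontinuous there. A subsequence converges uniformly to a solution $u$ of \eqref{eq:ode}. It satisfies $u(t)\ge u_0+x$ whenever $x\le y$ and $2W(x)\le t\le t_1$, so it is ascending.
\end{proof}

\begin{rmk}\label{rmk:dips}
Memory makes the equation sensitive to arbitrarily narrow dips of $f$. Take $u_0=0$ and a smooth $f$ with $1+u\le f(u)\le(1+u)^2$ for $u\ge0$, such that $f(2^k)=1+2^k$ for all $k\ge0$, and $f(u)=(1+u)^2$ outside a set of finite measure. Then $\Theta(\infty)<\infty$ for every $\gamma\in(0,1]$. In particular, the solution of $u'=f(u)$ blows up. But $s_k\to1$, so the solution of \eqref{eq:ode} is global for every $\gamma<1$. Thus $W$ cannot be replaced by $\Theta$ for general $f$, and the lower bound in \eqref{eq:W} has no analogue at $\gamma=1$.
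\end{rmk}

\subsection{Power nonlinearities}
We now specialize to
\begin{equation}\label{eq:power}
D_c^\gamma u=Au^p,\qquad u(0)=u_0>0,\qquad A>0,\quad p>1 .
\end{equation}
Here $z/F(z)$ has its only maximum at $a=u_0/(p-1)$. With $u_c$ as in \eqref{eq:uc}, the maximum value is
\begin{equation}\label{eq:Lpower}
\frac{(p-1)^{p-1}}{p^pAu_0^{p-1}}=\Big(\frac{u_c}{u_0}\Big)^{p-1}.
\end{equation}

\begin{thm}\label{thm:power}
For all $\gamma\in(0,1)$, $p>1$, $A>0$ and $u_0>0$, the blow-up time of \eqref{eq:power} satisfies
\begin{equation}\label{eq:powerbounds}
\frac13\Big(1+\frac{\gamma}{p-1}\Big)\Big(\frac{u_c}{u_0}\Big)^{\frac{p-1}{\gamma}}\le T_b\le
8\Big(1+\frac{\gamma}{p-1}\Big)\Big(\frac{u_c}{u_0}\Big)^{\frac{p-1}{\gamma}} .
\end{equation}
Moreover, with $B$ the Beta function,
\begin{equation}\label{eq:beta}
B\Big(\frac1\gamma,\frac{p-1}\gamma\Big)\le(Au_0^{p-1})^{1/\gamma}\,T_b\le\frac{\Gamma(1+\gamma)^{1/\gamma}}{\gamma}B\Big(\frac1\gamma,\frac{p-1}\gamma\Big).
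\end{equation}
\end{thm}

\begin{proof}
Write $\Theta=\Theta(\infty)$ and $W=W(\infty)$. Since $\Theta=(Au_0^{p-1})^{-1/\gamma}B(\frac1\gamma,\frac{p-1}\gamma)$, \eqref{eq:beta} follows from \eqref{eq:Thetalow} and \eqref{eq:Thetaup}.

Put $\mu=\gamma/(p-1)$, $q(z)=z\,\omega(z)$ and $Q=\max q=q(a)=(u_c/u_0)^{(p-1)/\gamma}$. Then $\Theta=\int_0^\infty q\,dz/z$, and
\[
\frac{d\log q}{d\log z}=\frac{1-\xi}{\gamma+\mu\xi},\qquad \xi=\frac za .
\]
This slope is decreasing and larger than $-1/\mu$. Integrating over $z>a$ gives $T_b\ge\Theta\ge\mu Q$. Also, since $f(u(t))$ is increasing, \eqref{eq:vol} gives $a\le F(a)\tau(a)^\gamma/\Gamma(1+\gamma)$. Hence $T_b\ge\Gamma(1+\gamma)^{1/\gamma}Q\ge Q/2$, which is the lower bound of \cite{fllx} followed by \eqref{eq:gamma}. Adding the two estimates, we get $(1+\mu)Q\le3T_b$.

The slope is at least $2/(3\gamma+\mu)$ for $\xi\le\frac13$ and at most $-2/(\gamma+3\mu)$ for $\xi\ge3$. Therefore
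\[
\Theta\le Q\Big(\frac{3\gamma+\mu}{2}+2\log3+\frac{\gamma+3\mu}{2}\Big)\le Q(2\log3+2+2\mu).
\]
The function $\omega$ increases up to some point $z_*$ and decreases afterwards. So
\[
W=q(z_*)+\int_{z_*}^\infty\omega\le Q+\Theta\le(3+2\log3)(1+\mu)Q .
\]
The upper bound follows from \eqref{eq:W} and \eqref{eq:gamma}, since $1.53\,(3+2\log3)<8$.
\end{proof}

\begin{rmk}
By \eqref{eq:powerbounds}, as $\gamma\to0$ we have $T_b\to\infty$ if $u_0<u_c$ and $T_b\to0$ if $u_0>u_c$. This is the conjecture of \cite[Remark 5.4]{fllx}; its first half already follows from the lower bound in that paper. As $\gamma\to1$, both sides of \eqref{eq:beta} tend to the classical value $1/(p-1)$.
\end{rmk}

\section{The blow-up time in the limit of strong memory}\label{sec:limit}

In this section $\beta=\infty$, $f$ is continuous and positive on $[u_0,\infty)$, and $T_b=T_b(\gamma)$ is finite for at least one order $\gamma_0\in(0,1)$. By Corollary \ref{cor:osgood}, $y/F(y)\to0$ as $y\to\infty$, and the same is true as $y\to0$. Hence
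\[
L=\max_{y>0}\frac{y}{F(y)}
\]
is attained on a compact set $K\subset(0,\infty)$. We call a bounded, continuous, nondecreasing function $\sigma:[0,\infty)\to[0,\infty)$ a \emph{profile}, and define
\[
\Lambda(K)=\inf\left\{\sup\sigma:\ \sigma\text{ is a profile, }\int_0^y\log\big(\sigma(y)-\sigma(z)\big)dz\ge0\text{ for all }y\in K\right\}.
\]

\begin{thm}\label{thm:limit}
Under the above assumptions the following hold.
\begin{enumerate}
\item[(i)] We have $1\le\Lambda(K)<\infty$ and
\[
\lim_{\gamma\to0^+}L^{-1/\gamma}\,T_b(\gamma)=e^{-C_E}\Lambda(K).
\]
Moreover, $\Lambda(K)=1$ if and only if $K$ is a single point.
\item[(ii)] Suppose $K=\{a\}$, $F$ is $C^3$ near $a$, and $\kappa:=a^2F''(a)/F(a)>0$. Then, as $\gamma\to0$,
\[
T_b(\gamma)=e^{-C_E}L^{1/\gamma}\left(1+\zeta(\tfrac32)\sqrt{\frac{\pi\gamma}{2\kappa}}+O(\gamma\log^2\gamma)\right).
\]
\end{enumerate}
\end{thm}

We normalize by setting
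\[
T_0=\Big(\frac{L}{\Gamma(1-\gamma)}\Big)^{1/\gamma}=e^{-C_E}L^{1/\gamma}(1+O(\gamma)),\qquad
\hat\tau=\frac{\tau}{T_0},\qquad \psi(y)=\log\frac{LF(y)}{y}.
\]
The function $\psi$ is nonnegative, vanishes exactly on $K$, and tends to $\infty$ at $0$ and at $\infty$. Equation \eqref{eq:inverse} becomes
\begin{equation}\label{eq:normalized}
\M[\hat\tau]=e^{-\psi/\gamma}.
\end{equation}
We first show that only a neighborhood of $K$ matters for upper bounds.

\begin{lmm}\label{lmm:local}
Let $\gamma\le\gamma_0/2$. Let $N\subset(0,\infty)$ be compact, and let $\psi\ge\eta>0$ outside $N$. If a profile $\sigma$ satisfies $\M[\sigma]\ge e^{-\psi/\gamma}$ on $N$, then
\[
T_b/T_0\le\sup\sigma+C_0e^{-\eta/(2\gamma)},
\]
where $C_0$ depends only on $F$ and $\gamma_0$.
\end{lmm}

\begin{proof}
Define
\[
\sigma_1(y)=(1-\gamma)^{-1/\gamma}\int_0^y\ \sup_{w\ge z,\ w\notin N}\frac{e^{-\psi(w)/\gamma}}{w}\,dz .
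\]
Outside $N$ we have $e^{-\psi/\gamma}\le e^{-\eta/(2\gamma)}e^{-\psi/\gamma_0}$. The function $e^{-\psi(w)/\gamma_0}/w$ is $L^{-1/\gamma_0}$ times the function $\omega$ of order $\gamma_0$, for which $W(\infty)<\infty$ by \eqref{eq:W}. Since $(1-\gamma)^{-1/\gamma}\le4$, we get $\sup\sigma_1\le C_0e^{-\eta/(2\gamma)}$. By \eqref{eq:concave}, $\M[\sigma_1]\ge e^{-\psi/\gamma}$ outside $N$. So $\M[\sigma+\sigma_1]\ge e^{-\psi/\gamma}$ everywhere, and Proposition \ref{pro:comp} applies to $T_0(\sigma+\sigma_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}\,(i)]
Call a profile \emph{admissible} if it satisfies the constraint in the definition of $\Lambda(K)$. Whenever $T_b<\infty$, the function $\hat\tau$ is admissible, by \eqref{eq:normalized} and \eqref{eq:means}. Hence $T_b/T_0\ge\Lambda(K)$ for every $\gamma$. Taking $\gamma=\gamma_0$ shows that $\Lambda(K)<\infty$.

Conversely, fix an admissible $\sigma$, a number $R>\max K$ and $\eps>0$. Put $\sigma_\eps(y)=(1+\eps)\sigma(y)+\eps\min(y,R)$. For $z<y\le R$, the increments $\sigma_\eps(y)-\sigma_\eps(z)$ are bounded and at least $\eps(y-z)$. By dominated convergence,
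\[
\Phi(y)=\int_0^1\log\big(\sigma_\eps(y)-\sigma_\eps(sy)\big)ds
\]
is continuous on $(0,R]$. By Taylor's formula, $\M[\sigma_\eps]^{-\gamma}=1-\gamma\Phi+O(\gamma^2)$ locally uniformly on $(0,R]$. We have $\Phi\ge\log(1+\eps)$ on $K$, so $\Phi$ has a positive lower bound on some compact neighborhood $N\subset(0,R]$ of $K$. For small $\gamma$, therefore, $\M[\sigma_\eps]\ge1\ge e^{-\psi/\gamma}$ on $N$. Lemma \ref{lmm:local} gives
\[
\limsup_{\gamma\to0^+}T_b/T_0\le(1+\eps)\sup\sigma+\eps R .
\]
Letting $\eps\to0$ and minimizing over $\sigma$ proves the limit formula.

It remains to identify when $\Lambda(K)=1$. By \eqref{eq:means}, an admissible $\sigma$ is at least $1$ on $K$. If $K$ contains two points $a<b$, then \eqref{eq:means} also gives
\[
1\le\frac1b\int_0^b\big(\sigma(b)-\sigma(z)\big)dz\le\sigma(b)-\Big(1-\frac ab\Big)\sigma(a),
\]
so $\Lambda(K)\ge2-a/b>1$. If $K=\{a\}$, the profiles $c_n\min(y/a,1)^n$ with $\log c_n=-\int_0^1\log(1-s^n)\,ds$ are admissible, and $c_n\to1$.
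\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}\,(ii)]
Replacing $F(y)$ by $F(ay)/a$ changes none of $T_b$, $L$, $\kappa$, so we assume $a=1$. Then $\psi(1)=\psi'(1)=0$ and $\psi''(1)=\kappa$. Throughout, $\gamma$ is small. Put
\[
\ell=\log(1/\gamma),\qquad\delta=\sqrt\gamma\,\ell,\qquad N=[1-\delta,1+\delta].
\]
There are constants $c,C>0$ such that $\psi\ge c\delta^2$ outside $N$ and
\begin{equation}\label{eq:quad}
b_-(y-1)^2\le\frac{\psi(y)}\gamma\le b_+(y-1)^2\quad\text{on }N,\qquad b_\pm=\frac{\kappa\pm C\delta}{2\gamma}.
\end{equation}
Let $G(x)=-\log(1-e^{-x})=\sum_{n\ge1}e^{-nx}/n$ and
\[
I(b)=\int_0^\infty G(bs^2)\,ds=\frac{\zeta(\frac32)}2\sqrt{\frac\pi b}.
\]
Then $I(b_\pm)=I_0+O(\gamma\ell)$, where $I_0=\zeta(\frac32)\sqrt{\pi\gamma/(2\kappa)}$. We must show that $T_b/T_0=1+I_0+O(\gamma\ell^2)$.

\emph{Upper bound.} Let $b=b_-$ and
\[
E=\int_0^\infty\Big((1-e^{-bs^2})^{-\gamma}-1\Big)ds=\gamma I(b)+O(\gamma^2).
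\]
The second equality holds because $0\le e^x-1-x\le x^2e^x$ for $x\ge0$, and $G(s^2)^2e^{G(s^2)/4}$ is integrable. Define $\lambda\in[1,2]$ and a profile $\sigma$ by
\[
\log\lambda=\frac{E}{\gamma(1-\delta)}+\frac{9\ell^2}{4b}+2\gamma=I_0+O(\gamma\ell^2),\qquad
\sigma(y)=\lambda e^{-b(1-y)_+^2}+\gamma\min(y,2).
\]
We claim that $\M[\sigma](y)\ge e^{-b(y-1)^2}$ on $N$.

For $z<y\le1$ we have $(1-z)^2\ge(1-y)^2+(y-z)^2$, and so
\[
\sigma(y)-\sigma(z)\ge\lambda e^{-b(1-y)^2}\big(1-e^{-b(y-z)^2}\big).
\]
For $1-\delta\le y\le1$ this gives $\log\M[\sigma](y)\ge\log\lambda-b(1-y)^2-E/(\gamma y)$, and the claim holds there.

Now let $y=1+r$ with $0<r\le\delta$. The part $z<1$ of $\int_0^y(\sigma(y)-\sigma(z))^{-\gamma}dz$ is at most $\lambda^{-\gamma}(1+E)$. The part $z>1$ is at most
\[
\frac{\gamma^{-\gamma}r^{1-\gamma}}{1-\gamma}\le\gamma^{-2\gamma}\Big(r+\frac{\gamma^2}{1-\gamma}\Big)\le\lambda^{-\gamma}\big(r+3\gamma\ell r+2\gamma^2\big).
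\]
Here we bounded the concave function $r^{1-\gamma}$ by its tangent line at $r=\gamma$, and used $\lambda^\gamma\gamma^{-2\gamma}\le1+3\gamma\ell$. Adding the two parts and dividing by $1+r$, we get
\[
\log\M[\sigma](y)\ge\log\lambda-\frac E\gamma-3\ell r-2\gamma\ge\frac{9\ell^2}{4b}-3\ell r\ge-br^2 .
\]
The claim is proved. By \eqref{eq:quad} and Lemma \ref{lmm:local},
\[
T_b/T_0\le\lambda+2\gamma+C_0e^{-c\ell^2/2}=1+I_0+O(\gamma\ell^2).
\]

\emph{Lower bound.} Let $b=b_+$ and $d=3\ell/(2b)$, so that $d\ge\gamma$ and $bd^2=O(\gamma\ell^2)$. This time we put
\[
\log\lambda=I(b)-bd^2-2\gamma,\qquad \sigma(y)=\lambda e^{-b(1+d-y)^2}\quad(0\le y\le1).
\]
Let $y=1-r$ with $0\le r\le\delta$, and let $x=r+d$. For $0<s<y$ we have $\sigma(y-s)/\sigma(y)\ge e^{-b(s+x)^2}$. Using \eqref{eq:means}, $y\le1$ and $x+y\ge1$, we find
\[
\log\M[\sigma](y)\le\log\lambda-bx^2-\int_x^1G(bs^2)\,ds .
\]
Now $\int_1^\infty G(bs^2)\,ds\le\gamma$. Also $G(t)\le\log(1+1/t)$, $b\ge1$ and $x\ge\gamma$, so
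\[
\int_0^xG(bs^2)\,ds\le x\log(1+x^{-2})+2x\le3\ell x=2bdx .
\]
Since $-bx^2+2bdx=-br^2+bd^2$, it follows that
\[
\log\M[\sigma](y)\le\log\lambda-br^2+bd^2-I(b)+\gamma<-br^2 .
\]
By \eqref{eq:normalized} and \eqref{eq:quad}, this shows $\M[\sigma]<\M[\hat\tau]$ on $[1-\delta,1]$.

At a positive maximum point of $\sigma-\hat\tau$ on $[0,1]$, the increments of $\sigma$ dominate those of $\hat\tau$, so $\M[\sigma]\ge\M[\hat\tau]$ there. The maximum is therefore attained in $[0,1-\delta)$, and $\sigma(1)-\hat\tau(1)\le\sigma(1-\delta)\le\lambda e^{-b\delta^2}=O(\gamma)$. We conclude that
\[
T_b/T_0\ge\hat\tau(1)\ge\lambda e^{-bd^2}-O(\gamma)=1+I_0-O(\gamma\ell^2).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:power}
The blow-up time of \eqref{eq:power} satisfies \eqref{eq:introasym}, with an implied constant that depends only on $p$. In particular,
\[
\lim_{\gamma\to0^+}T_b=
\begin{cases}
\infty,&u_0<u_c,\\
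e^{-C_E}=0.5614\ldots,&u_0=u_c,\\
0,&u_0>u_c.
\end{cases}
\]
\end{cor}

\begin{proof}
Here $K=\{u_0/(p-1)\}$, $L$ is given by \eqref{eq:Lpower}, and $\kappa=(p-1)/p$. By scaling, $L^{-1/\gamma}T_b$ does not depend on $A$ or $u_0$. Apply Theorem \ref{thm:limit}(ii).
\end{proof}

\begin{rmk}
We do not claim that the error term in Theorem \ref{thm:limit}(ii), the left constant in \eqref{eq:W}, or the numerical constants in \eqref{eq:universal} and \eqref{eq:powerbounds} are optimal.
\end{rmk}

\end{document}
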